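# Ranked Enumeration of Minimal Triangulations with Linear Delay

Claude

*Autonomous unpublished manuscript*

## Abstract

The proper tree decompositions of a graph are the clique trees of its minimal triangulations. Ravid, Medini and Kimelfeld enumerate them by increasing cost with polynomial delay in two cases: when the graph has polynomially many minimal separators, and when only answers of width at most a constant $k$ are wanted. In the second case the degree of the polynomial grows with $k$, and they ask whether fixed-parameter delay is possible.

We achieve delay $2^{O(k^3)}n$, the time in which Bodlaender's algorithm finds a single decomposition. The ranking may be by width, fill-in or total table size. For weighted fill-in, fixed-parameter delay is impossible unless FPT = W[1].

We then remove the bound on the answers. A graph of treewidth $k$ can have exponentially many minimal separators. Nevertheless, *all* its minimal triangulations can be enumerated by increasing width with delay $f(k)n^{O(1)}$, and by increasing fill-in with delay $n^{f(k)}$. We also compute a minimum fill-in of such a graph in time $2^{O(k^3)}n$.

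## 1 Introduction

Algorithms for query evaluation and probabilistic inference run along a tree decomposition, and their performance depends on which decomposition is chosen. The true cost is often too complicated to optimize. Carmeli, Kenig and Kimelfeld [11] therefore proposed to enumerate candidates and let the application choose. They showed that the non-redundant, or *proper*, decompositions are the clique trees of the minimal triangulations, and listed them in incremental polynomial time. Brosse, Limouzy and Mary [10] improved this to polynomial delay. Neither algorithm controls the order or the width of its answers.

Ravid, Medini and Kimelfeld [24] gave the first ranked enumeration. Their algorithm precomputes the minimal separators and the potential maximal cliques. Its delay is thus polynomial when there are few minimal separators, and is $n^{O(k)}$ when only answers of width at most $k$ are wanted. Since one decomposition of width $k$ can be found in time $2^{O(k^3)}n$ [4], they asked whether all can be listed with fixed-parameter tractable (FPT) delay.

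FPT delay has since been obtained for the building blocks. Kenig lists small minimal separators [17] and, very recently, the potential maximal cliques of size at most $k$ [18]. This does not settle the question, because a small bag need not occur in any decomposition of small width.

Our first contribution is a positive answer, with ranking and with delay $2^{O(k^3)}n$. The dependence on $n$ is optimal, since every answer has size $\Omega(n)$. The ranking covers width, fill-in, their lexicographic and nonnegative linear combinations, and the sum of the exponentials of the bag sizes. These are the unweighted costs singled out in [24]. We show that weighted fill-in, which [24] also allows, cannot be included.

Our second contribution concerns the main theorem of [24], where the width of the answers is unrestricted. For width and for fill-in, we show that the assumption of few minimal separators can be replaced by bounded treewidth of the input. For width the delay is FPT in the treewidth, however wide the answers become.

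Several of our tools come from earlier work.

- The enumeration follows the Lawler–Murty scheme [22, 23], as do [24] and [18]. We branch on one canonical bag of the triangulation, which we call its *anchor*.
- The optimization builds on typical sequences [7, 21] and on the Dealternation Lemma of Bojańczyk and Pilipczuk [8]. Those results concern width. We prove a version in which no bag grows, and this lets us minimize sums.
- For wide answers we move separators along disjoint paths, a technique of Bellenbaum and Diestel [2] developed in [19, 20].

Sections 2 and 3 give definitions, and Section 4 states the results. Section 5 computes one optimal triangulation, Section 6 describes the enumeration, and Section 7 removes the width bound. The longer proofs are in the Appendix.

## 2 Preliminaries

**Graphs and cliques.** Graphs are simple, and $n\ge1$ is the number of vertices. For a vertex set $A$, let $N(A)$ be the set of its neighbors outside $A$. Put $N[A]=A\cup N(A)$ and $\partial A=|N(A)|$. The graph $G+A$ is $G$ with $A$ made into a clique. A component $C$ of $G-A$ is *full* if $N(C)=A$.

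**Tree decompositions.** We root tree decompositions whenever convenient. The *adhesion* of a node is the intersection of its bag with its parent's bag, and is empty at the root. The *top* of a vertex is the highest node whose bag contains it. A *clique tree* is a tree decomposition whose bags are the maximal cliques, each appearing once.

**Minimal triangulations.** A *triangulation* of $G$ is a chordal supergraph on the same vertices. Its *width* is its clique number minus one, and its *fill-in* is the number of added edges. We write $\mathrm{MT}(G)$ for the set of inclusion-minimal triangulations. A *potential maximal clique* (PMC) is a maximal clique of some member of $\mathrm{MT}(G)$.

**Theorem 2.1** (known).

1. A chordal graph has at most $n$ maximal cliques, a clique tree computable in linear time, and a perfect elimination ordering (PEO) ending with any given clique. Gluing chordal graphs along a clique preserves chordality [3].
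2. If $H'\subsetneq H$ are chordal graphs on the same vertices, then $H-e$ is chordal for some edge $e$ outside $H'$ [25].
3. The proper tree decompositions of $G$ are the clique trees of the members of $\mathrm{MT}(G)$ [11].
4. A nonempty set $\Omega$ is a PMC if and only if $G-\Omega$ has no full component and every nonadjacent pair in $\Omega$ lies in $N(C)$ for some component $C$ of $G-\Omega$ [9].

The next two lemmas are essentially contained in [9].

**Lemma 2.2.** *Let $H\in\mathrm{MT}(G)$.*

1. *If $K$ is a clique of $H$, then $G-K$ and $H-K$ have the same components, with the same neighborhoods.*
2. *No PMC is strictly contained in a clique of $H$. In particular, no PMC strictly contains another.*
3. *If $\Omega$ is a PMC, then $\mathrm{MT}(G+\Omega)$ consists of the members of $\mathrm{MT}(G)$ in which $\Omega$ is a clique.*

**Regions.** Let $\mathcal T$ be a rooted clique tree of $H\in \mathrm{MT}(G)$. For a node $t$, let $W_t$ be its bag, $S_t$ its adhesion, and $V_t$ the union of the bags in its subtree. The *region* of $t$ is $J_t=G[V_t]+S_t$. For an ancestor-closed set $\mathcal K$ of nodes, the *frontier* consists of the highest nodes outside $\mathcal K$.

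**Lemma 2.3.** *The members of $\mathrm{MT}(G)$ in which all bags of $\mathcal K$ are cliques are exactly the unions of these cliques with one member of $\mathrm{MT}(J_t)$ for each frontier node $t$.*

Thus $W_t$ is a PMC of $J_t$, and its proper subset $S_t$ is not. We may therefore replace the subtree at $t$ by a clique tree of any member of $\mathrm{MT}(J_t)$, rooted at a bag containing $S_t$. The result is a clique tree of a member of $\mathrm{MT}(G)$.

**Ranked enumeration.** The *delay* bounds the time before the first answer, between consecutive answers, and after the last answer. We use a RAM on which pointer operations and arithmetic on costs take unit time. The letter $f$ stands for computable functions.

## 3 Size-Based Cost Functions

Fix a PEO of a chordal graph $H$, and let $d_v$ be the number of later neighbors of $v$. The multiset of these numbers does not depend on the PEO, since the chromatic polynomial of $H$ is $\prod_v(x-d_v)$.

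**Definition 3.1.** A *size cost* is a function
$$\kappa(H)=\sum_{v}\varphi(d_v)+\sum_{\Omega\text{ a maximal clique of }H}\psi(|\Omega|),$$
where $\varphi$ and $\psi$ are integer valued, $\varphi$ is nondecreasing, and $\psi(i+1)\ge2\psi(i)\ge0$.

With $\varphi(d)=d$ and $\psi=0$ we count edges, which is the fill-in up to a constant. With $\varphi=0$ and $\psi(s)=2^s$ we get the total table size of a junction tree. The condition on $\psi$ is that of Bodlaender and Fomin [6].

Put $\Phi(s)=\varphi(0)+\dots+\varphi(s-1)$, and take any rooted tree decomposition of $H$ whose bags are cliques. Eliminating from the leaves upward gives
$$\sum_v\varphi(d_v)=\sum_t\bigl(\Phi(|W_t|)-\Phi(|S_t|)\bigr).\tag{1}$$
So retriangulating a region $J_t$ changes $\kappa(H)$ by exactly the change in $\kappa(H[V_t])$.

**Lemma 3.2.** *If $H'\subsetneq H$ are chordal graphs on the same vertices, then $\kappa(H')\le\kappa(H)$. The inequality is strict if $\varphi$ is strictly increasing.*

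*Proof.* By Theorem 2.1(2), assume $H'=H-xy$. The edge $xy$ lies in only one maximal clique $\Omega$, as otherwise $H'$ has a chordless 4-cycle. Let $s=|\Omega|$. In a clique tree, replace $\Omega$ by adjacent bags $\Omega-x$ and $\Omega-y$. Then (1) changes by $\varphi(s-2)-\varphi(s-1)$, and the $\psi$-sum changes by at most $2\psi(s-1)-\psi(s)\le0$. ∎

Replacing $\kappa$ by $n^2\kappa+|E(H)|$ only breaks ties. We therefore assume that $\varphi$ is strictly increasing, so that cheapest triangulations are minimal. A tree decomposition that is a clique tree of $H$ gets the cost of $H$.

## 4 Main Theoretical Results

**State of the art.** The following are the strongest earlier guarantees that we know of.

**Theorem 4.1** ([24]). *For every polynomial-time split-monotone bag cost, the minimal triangulations can be enumerated by increasing cost with polynomial delay on any class with polynomially many minimal separators. On arbitrary graphs, those of width at most $k$ can be so enumerated with delay $n^{O(k)}$.*

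**Theorem 4.2** ([10, 18]). *All minimal triangulations can be enumerated, in no particular order, with polynomial delay. The PMCs of size at most $k$ can be enumerated with delay $2^{O(k^3)}n^4\log n$.*

**Main results.** The first result answers the question of [24].

**Theorem 4.3.** *Let $\kappa$ be a size cost, and let $g$ be nondecreasing in both arguments. Given $G$ and $k$, the minimal triangulations $H$ of width at most $k$ can be enumerated by increasing $g(\mathrm{width}(H),\kappa(H))$ with delay $2^{O(k^3)}n$. The same holds for the proper tree decompositions of width at most $k$.*

The second result places no bound on the answers.

**Theorem 4.4.** *Given a graph of treewidth $k$, all its minimal triangulations, and all its proper tree decompositions, can be enumerated*

1. *by increasing width with delay $f(k)\,n^{O(1)}$;*
2. *by increasing fill-in with delay $n^{f(k)}$.*

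Theorem 4.1 does not cover these graphs. Two vertices joined by $m$ internally disjoint paths of length three form a graph of treewidth two with at least $2^m$ minimal separators.

Minimum fill-in and minimum width need not be attained by the same triangulation [15]. The next result bounds the gap. We have not found it, or its consequence for minimum fill-in, in the literature.

**Theorem 4.5.** *Let $G$ have treewidth $k$. Every triangulation whose fill-in exceeds the minimum by at most $\Delta$ has width less than $\max\{10(k+1),\,3\sqrt\Delta\}$. Consequently, a minimum fill-in can be computed in time $2^{O(k^3)}n$. The minimal triangulations within $\Delta$ of the minimum can be enumerated by increasing fill-in with delay $2^{O((k+\sqrt\Delta)^3)}n$.*

Finally, some restriction on the cost is needed in Theorem 4.3. Weighted fill-in is one of the split-monotone costs of [24].

**Proposition 4.6.** *Finding a minimal triangulation of least weighted fill-in, among those of width at most $k$, is W[1]-hard with parameter $k$.*

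*Proof.* Given a graph properly colored with $k+1$ colors, it is W[1]-hard to decide whether some triangulation is properly colored [5]. Such a triangulation has width at most $k$ and contains a minimal one. Give weight $n^2$ to monochromatic pairs and weight 1 to all others. Then the answer is yes exactly when the optimum is less than $n^2$. ∎

## 5 Computing an Optimal Minimal Triangulation

### 5.1 Definitions and Notation

**Elimination trees.** An *elimination tree* $F$ of $G$ is a tree on $V(G)$ and an extra root $\rho$, with two properties. Every edge of $G$ joins an ancestor to a descendant. For each vertex $v$, the set $D(v)$ of its descendants, including $v$, is connected in $G$.

Put $d(v)=\partial D(v)$, $\beta(v)=\{v\}\cup N(D(v))$ and $\beta(\rho)=\emptyset$. These bags form a tree decomposition, and making them cliques gives a triangulation $H_F$ with $d_v=d(v)$.

Every vertex ordering defines such a tree: $D(v)$ is the component of $v$ among the vertices up to $v$. Then $H_F$ is computable in time linear in its size, and is contained in every triangulation that has the ordering as a PEO [25]. In particular, every minimal triangulation is some $H_F$.

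A child $c$ of a vertex $v$ satisfies $d(c)\le d(v)+1$, with equality exactly when $\beta(c)\supseteq\beta(v)$. If $v$ has such a child, we *mark* the edge to one of them. The maximal cliques of $H_F$ are the bags of the vertices without a marked child edge.

**Guides.** A *guide* is a nice tree decomposition of the input [14]. Its leaves and root have empty bags. Every other node introduces a vertex, forgets a vertex, handles an edge, or joins two nodes with equal bags. For a guide node $t$, let $B_t$ be its bag, $X_t$ the set of vertices forgotten at or below $t$, and $Y_t$ the remaining vertices. No edge joins $X_t$ to $Y_t$. We fix a guide of width at most $\ell$, where $\ell\ge k$.

**Patterns.** A *pattern* at $t$ is a rooted tree in which some edges are marked and every node has a label $(P,\sigma,e)$. Here $P\subseteq B_t$, the type $\sigma$ is *inner* or *outer*, and $0\le e\le k+1$. The root has label $(\emptyset,\text{outer},0)$.

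The *length* of a pattern is the sum of

- its number of nodes;
- $\ell+1$ for each node whose set $P$ differs from its parent's;
- $|e-e'|$ for each node, where $e'$ is the number at the nearest proper ancestor of the same type, or 0 if there is none.

A pattern of length $L$ has an $O(L)$-bit encoding, so there are $2^{O(L)}$ such patterns.

We label the nodes of an elimination tree by
$$\lambda_t(v)=\begin{cases}(\beta(v)\cap B_t,\ \text{inner},\ |\beta(v)\cap Y_t|)&\text{if }v\in X_t,\\(\beta(v)\cap B_t,\ \text{outer},\ |\beta(v)\cap X_t|)&\text{otherwise.}\end{cases}$$
The *trunk* of a vertex set $B'$ is the smallest subtree of $F$ that contains $\rho$ and $B'$ and is closed under following marked edges downward.

**Lemma 5.1.** *If $G$ has treewidth at most $k$, then some $F$ that minimizes $\kappa(H_F)$ subject to width at most $k$ has the following property. For every $t$ and every $B'\supseteq B_t$ of size at most $\ell+1$, take the trunk of $B'$, label it by $\lambda_t$, and contract all edges whose ends have equal labels. The resulting pattern has length $O(\ell^3)$.*

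### 5.2 Algorithm Description

Call a pattern *short* if its length is at most $c\ell^3$, for a sufficiently large constant $c$. For each guide node and each short pattern, we compute the least total payment with which the pattern can be derived through short patterns. Each leaf starts with the one-node pattern. The transitions are as follows.

- **Introduce $b$.** Choose a nonempty connected set of non-root nodes that contains the lower end of a marked edge whenever it contains the upper end. Add $b$ to $P$ on these nodes, and subtract 1 from $e$ on the inner ones.
- **Edge $uv$.** Require that some set $P$ contains both $u$ and $v$.
- **Forget $b$.** The highest node $r$ containing $b$ must be outer, say with label $(P,\text{outer},a)$. Choose $y\ge0$ with $s=|P|+a+y\le k+1$. Pay $\varphi(s-1)$, and also $\psi(s)$ unless $r$ has a marked child edge. Make $r$ inner with $e=y$. Add 1 to $e$ on the other outer nodes containing $b$, and remove $b$ everywhere.
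- **Join.** The two patterns must have the same tree, marks and sets $P$, and no node may be inner in both. Outer numbers $a_1,a_2$ give the outer number $a_1+a_2$. An inner number $y$ and an outer number $a$ give the inner number $y-a$.

Numbers must stay within $\{0,\dots,k+1\}$. Between transitions, the following moves are free.

- **Contract** an edge whose ends have equal labels.
- **Prune** a leaf that has $e=0$, an unmarked parent edge, and a set $P$ contained in its parent's.
- Perform the **inverse** of either move, provided that the nodes it creates are outer.

The result is the value of the one-node pattern at the root of the guide.

**Theorem 5.2.** *This value is the least cost of a triangulation of width at most $k$. The value and a triangulation attaining it can be computed in time $2^{O(\ell^3)}$ per guide node.*

## 6 Enumeration Algorithm

### 6.1 Incorporating Constraints

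To avoid repetitions, we choose one bag of each triangulation canonically. The choice must be recognizable from the bag alone.

Let $J$ be a graph with ordered vertices $v_1,\dots,v_n$, and let $\Omega$ be a PMC of $J$. The *trace* of a vertex $v$ is $\{v\}$ if $v\in\Omega$. Otherwise it is $N(C)$, where $C$ is the component of $J-\Omega$ containing $v$. We call $\Omega$ an *anchor* if, for every $v\notin\Omega$, the union of the traces of the earlier vertices is not contained in the trace of $v$.

**Lemma 6.1.** *Every $H\in\mathrm{MT}(J)$ has exactly one maximal clique that is an anchor. It contains every prefix of the ordering that is a clique of $H$.*

*Proof.* By Lemma 2.2(1), traces may be computed in $H$. We define cliques $\emptyset=K_0\subseteq\dots\subseteq K_n$ from $H$ alone. Write $K=K_{i-1}$, and let $U$ be the union of the maximal cliques containing $K$.

- If $v_i\in U$, put $K_i=K\cup\{v_i\}$.
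- Otherwise, let $C$ be the component of $H-U$ containing $v_i$, and put $K_i=K\cup N(C)$.

In a clique tree, the bags containing $K$ form a subtree. In the second case, $C$ lies in one branch attached to this subtree, so $N(C)$ lies in the intersection of the two bags of the attaching edge. Hence $K_i$ is a clique and $K\not\subseteq N(C)$.

The clique $K_n$ is maximal, since a vertex $v_i$ adjacent to all of it would have been added at step $i$. It contains every prefix that is a clique. For $\Omega=K_n$, the set $C$ of the second case is a component of $H-\Omega$, because $N(C)\subseteq\Omega\subseteq U$. So $K_i$ is the union of the first $i$ traces, and $K_n$ is an anchor.

Conversely, let a maximal clique $\Omega$ be an anchor. We show by induction that the union of its first $i$ traces is $K_i$, which gives $\Omega=K_n$. The step is clear if $v_i\in\Omega$. Otherwise, the component $C'$ of $v_i$ in $H-\Omega$ satisfies $K\not\subseteq N(C')$, so $C'$ avoids $U$. As $N(C')\subseteq\Omega\subseteq U$, it is the component $C$ of the second case. ∎

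We call this clique the *anchor of $H$*. Given a rooted clique tree $\mathcal T$, order the vertices by a preorder of their tops. Then $S_t$ and $W_t$ are prefixes of the ordering of $V_t$. So the anchor of a member of $\mathrm{MT}(J_t)$ contains $S_t$, and it equals $W_t$ exactly when $W_t$ is a clique of that member.

Let $\mathsf{Best}(\mathcal T,t,I,O)$ be a cheapest member of $\mathrm{MT}(J_t)$ of width at most $k$ whose anchor contains $I$ and avoids $O$. By Lemmas 2.2 and 6.1, its cost is
$$\min_{\Omega}\ \min\{\kappa(H): H\in\mathrm{MT}(J_t+\Omega),\ \mathrm{width}(H)\le k\},\tag{2}$$
where $\Omega$ ranges over the anchors of $J_t$ that contain $I$ and avoid $O$.

**Lemma 6.2.** *Let $\mathcal T$ have width at most $k$. One instance of $\mathsf{Best}$ can be solved in time $2^{O(k^3)}n$. The costs for all nodes $t$ and all $I,O\subseteq W_t$ can be computed together within the same bound.*

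### 6.2 The Enumeration Algorithm

A *cell* is a tuple $(\mathcal T,\mathcal K,t,I,O)$, where $\mathcal T$ is a rooted clique tree of a minimal triangulation, $\mathcal K$ is ancestor-closed, and $t$ is a frontier node. Its *members* are the $H'\in\mathrm{MT}(G)$ of width at most $k$ such that

- all bags of $\mathcal K$ are cliques of $H'$, and
- the anchor of $H'[V_t]$ contains $I$ and avoids $O$.

Suppose that $\Omega$ is the anchor of some member, and write $\Omega\setminus I=\{z_1,\dots,z_s\}$. To *split the cell at $\Omega$* is to form the $s$ cells with constraints $I\cup\{z_1,\dots,z_{i-1}\}$ and $O\cup\{z_i\}$, for $1\le i\le s$. No PMC strictly contains $\Omega$, so these cells partition the members whose anchor is not $\Omega$.

The algorithm keeps nonempty cells in a priority queue, keyed by the cost of their cheapest member.

> **Algorithm Enumerate**
>
> 1. Compute a cheapest triangulation of width at most $k$, and stop if there is none. Let $\mathcal T$ be a rooted clique tree of it. Insert $(\mathcal T,\emptyset,\text{root},\emptyset,\emptyset)$.
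> 2. While the queue is nonempty, remove a cell $(\mathcal T,\mathcal K,t,I,O)$ of least key, and do the following.
>    - (a) Compute $\mathsf{Best}(\mathcal T,t,I,O)$ and its anchor $\Omega$. Replace the subtree at $t$ by a clique tree of it rooted at $\Omega$. Call the result $\mathcal T^*$, and print its triangulation $H^*$.
>    - (b) Split the removed cell at $\Omega$, and insert the nonempty parts.
>    - (c) Add the node of $\Omega$ to $\mathcal K$. For each other node $u$ of $\mathcal T^*$ outside $\mathcal K$, in preorder: split $(\mathcal T^*,\mathcal K,u,\emptyset,\emptyset)$ at $W_u$, insert the nonempty parts, and add $u$ to $\mathcal K$.

**Theorem 6.3.** *Enumerate prints the minimal triangulations of width at most $k$, each once, by increasing $\kappa$, with delay $2^{O(k^3)}n$.*

*Proof. Partition.* Step (b) covers the members whose anchor is not $\Omega$. The remaining members are the minimal triangulations of width at most $k$ in which $\Omega$ and the bags of $\mathcal K$ are cliques. Such a member either equals $H^*$, or has a first node $u$ for which $W_u$ is not a clique. Step (c) covers the latter members, according to $u$. Hence the queue always partitions the unprinted answers.

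*Keys.* Let $H$ be the triangulation of the tree of a cell. We maintain the invariant that $H$ is cheapest, subject to the width bound, on $J_u$ for every frontier node $u\ne t$. By Lemma 2.3 and (1), step (a) then finds a cheapest member, and the key is
$$\kappa(H)-\kappa(H[V_t])+\kappa(\mathsf{Best}(\mathcal T,t,I,O)).$$
The invariant is vacuous initially, and the cells of step (b) inherit it. For a node $u$ of step (c), retriangulating $J_u$ in $H^*$ gives another member of the removed cell. So $H^*$ is cheapest on every such $J_u$, and the invariant holds for the new cells.

*Delay.* Step 1 uses Bodlaender's algorithm [4] and Theorem 5.2. Steps (a) and (b) solve at most $k+2$ instances of $\mathsf{Best}$. In step (c), all constraints lie inside $W_u$, so Lemma 6.2 and (1) give all the keys at once. Each of these $O(kn)$ cells is stored as a pointer to the current iteration and two indices.

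We keep the new cells of an iteration in one array and put only the cheapest in the queue. When it is removed, we scan the array for the next one. There are at most $(n+1)^{2k+2}$ distinct costs, so a balanced search tree with one bucket per cost supports queue operations in time $O(k\log n)$. ∎

**Lemma 6.4.** *The clique trees of a chordal graph can be enumerated with polynomial delay, and with delay $2^{O(k)}n$ if its width is at most $k$.*

*Proof of Theorem 4.3.* Run Enumerate once for each width bound $w\le k$. Give an answer $H$ of run $w$ the key $g(w,\kappa(H))$, and merge the runs, breaking ties toward smaller $w$. Keep an answer of run $w$ only if its width is exactly $w$. The kept answers are in the required order.

Each triangulation occurs at most $k+1$ times, and its first occurrence is the one kept. So we can buffer the kept answers and release one after every $k+1$ merged answers, as in [12]. For proper tree decompositions, apply Lemma 6.4 to each answer. ∎

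## 7 Unbounded Width

Let $G$ have treewidth $k$. We run Enumerate with no bound on the width, starting from a cheapest triangulation. For fill-in, the correctness proof is unchanged.

For width, the invariant is that no member of a cell is narrower than the triangulation $H$ of its tree. This holds initially, and it passes to new cells because they are subsets of the removed one. Step (a) then finds a narrowest member, and the key is the larger of the widths of $H$ and of $\mathsf{Best}$.

An iteration creates $O(n^2)$ cells, so it remains to compute $\mathsf{Best}$. Fix a guide of $G$ of width $k$, and order the vertices by a preorder of their forget nodes. Within $V_t$, move $S_t$ to the front and $W_t\setminus S_t$ directly after it. Section 6 needs only that $S_t$ and $W_t$ are prefixes.

By Theorem 2.1(4), a fixed formula $\alpha(\Omega)$ of monadic second-order logic (MSO) says that $\Omega$ is an anchor satisfying the constraints. The formula uses the preorder and the sets $S_t,W_t,I,O$. Every anchor contains $S_t$, so $J_t+\Omega=G[V_t]+\Omega$. By (2) and Lemma 6.4, Theorem 4.4 follows from the next lemma, applied to $G[V_t]$.

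**Lemma 7.1.** *Let $G$ be given with a guide of width at most $k$. Among all pairs consisting of a set $\Omega$ satisfying $\alpha$ and a minimal triangulation of $G+\Omega$, one can find*

1. *a pair of least width in time $f(k)n^{O(1)}$;*
2. *a pair with the fewest edges in time $n^{f(k)}$.*

The difficulty is that $\Omega$ may be large. For part 1, we show that the *difference* between $\mathrm{tw}(G+\Omega)$ and $|\Omega|$ is MSO-definable. For part 2, we show that the large bags of an optimal elimination tree lie within depth $O(k\log n)$ below $\Omega$.

## 8 Concluding Remarks

Ranked enumeration of the decompositions of width at most $k$ is possible with the delay that Bodlaender's algorithm needs for one answer. For width and fill-in, polynomial delay persists on graphs of bounded treewidth when the answers are unrestricted.

Three questions remain open.

- One decomposition can be found in time $2^{O(k^2)}n^4$ [20]. We do not know whether delay $2^{O(k^2)}n^{O(1)}$ is possible.
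- The exponent in Theorem 4.4(2) depends on $k$. We obtain FPT delay for unrestricted fill-in ranking only near the optimum, in Theorem 4.5.
- Our space grows with the number of printed answers, and we do not know whether this can be avoided.

## A Additional Proofs

### A.1 Proofs of Lemmas 2.2 and 2.3

*Lemma 2.2.* (1) Glue the graphs $H[N_G[C]]$, for the components $C$ of $G-K$, to the clique $K$. The result is chordal and lies between $G$ and $H$, so it is $H$.

(2) If a PMC $\Omega$ lay strictly inside a clique of $H$, then $H-\Omega$ would have a full component. By (1), so would $G-\Omega$.

(3) One inclusion is immediate. For the other, let $H\in\mathrm{MT}(G+\Omega)$, and let $H'\subseteq H$ be a triangulation of $G$. Take $x,y\in\Omega$ nonadjacent in $G$, a component $C$ with $x,y\in N(C)$, and a vertex $z\in\Omega\setminus N(C)$. Theorem 2.1(4) connects $z$ to $x$ and to $y$, giving an $x$–$y$ path with interior outside $N[C]$. There is also an $x$–$y$ path through $C$. By (1), $H$ has no edge between $C$ and the complement of $N[C]$. So $xy$ is an edge of $H'$, as otherwise shortest paths of these two kinds form a chordless cycle. Thus $\Omega$ is a clique of $H'$, and $H'=H$. ∎

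*Lemma 2.3.* Let $G'$ be $G$ with the bags of $\mathcal K$ made into cliques. Adding these cliques one at a time and using Lemma 2.2(3), we see that the set in question is $\mathrm{MT}(G')$. The graph $G'$ consists of a chordal graph on the bags of $\mathcal K$, with each frontier region $J_t$ glued along the clique $S_t$. Every triangulation of $G'$ contains the union of this chordal graph with its restrictions to the regions. Every such union is a triangulation. The claim follows. ∎

### A.2 Proof of Lemma 5.1

Among the optimal elimination trees, choose $F$ minimizing
$$\mu(F)=\sum_{uv\in E(F),\ u,v\ne\rho}\mathrm{dist}(u,v),$$
where $\mathrm{dist}(u,v)$ is the distance in the guide between the nodes that forget $u$ and $v$. Fix $t$ and $B'$, and drop the subscript $t$. We call $X$ and $Y$ the two *sides*. A connected set avoiding $B$ lies on one side.

**Segments.** Let $A$ consist of $\rho$, $B'$ and their ancestors. The rest of the trunk consists of marked chains hanging from $A$. Along such a chain, each bag adds one vertex of the same side, so the label is constant. It equals the label of the attachment node unless that node is in $B$. These chains therefore contribute at most $\ell+1$ nodes to the pattern.

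Call $v\in A\setminus(B'\cup\{\rho\})$ *plain* if it has exactly one child $c$ in $A$ and $\beta(v)\cap B=\beta(c)\cap B$. The tree $A$ has at most $\ell+1$ leaves. Along a leaf-to-root path, each vertex of $B$ enters and leaves the bags at most once. So there are $O(\ell^2)$ non-plain nodes, and the plain nodes form $O(\ell^2)$ maximal vertical paths, called *segments*.

Fix a segment, and let $c_0$ be the node of $A$ just below it. For $v$ in the segment, with child $c$ in $A$, call $D(v)\setminus D(c)$ the *chunk* of $v$. It is connected and avoids $B$, so it lies on one side.

Interleave the $X$-chunks and the $Y$-chunks in any way that keeps the order within each side. The result is again an elimination tree. Indeed, no edge joins chunks of different sides, and each $v$ has a neighbor in $D(c_0)$ or in a lower chunk of its own side.

Let $D$ be the union of $D(c_0)$ with an initial sequence of chunks from each side. Then $N(D)\cap B$ is constant, $N(D)\cap X$ depends only on the $X$-chunks, and $N(D)\cap Y$ depends only on the $Y$-chunks. Hence the increment $d(v)-d(c)$ of each $v$ over the node below it is the same in every interleaving.

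**Exchange.** Divide the segment, from bottom to top, into maximal one-sided runs $R_1,\dots,R_m$. Let $\delta_i$ be the sum of the increments in $R_i$. Suppose that $\delta_i\ge0\ge\delta_{i+1}$ for some $2\le i\le m-2$, and swap $R_i$ with $R_{i+1}$.

The values $d$ change by $-\delta_i$ on $R_{i+1}$ and by $\delta_{i+1}$ on $R_i$, and nowhere else. So none increases.

Moreover, a vertex $v$ that had a child $c$ with $d(c)=d(v)+1$ still has one. Only vertices of the segment are in question. If $c$ was the child in $A$, the increment of $v$ is preserved. Otherwise $d(c)$ is unchanged, $d(v)$ has not increased, and $d(c)\le d(v)+1$ always holds. Thus neither the width nor $\kappa$ increases.

The swap replaces three edges between $X$ and $Y$ by three edges with the same ends, one of them inside $X$. The guide paths of the old edges all cross the edge above $t$. By the triangle inequality through the midpoint of that edge, $\mu$ does not increase. It strictly decreases, because the path of the new edge inside $X$ avoids the midpoint. This contradicts the choice of $F$.

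**Length.** Thus $\delta_2,\dots,\delta_{m-1}$ consists of negative terms, then at most one zero, then positive terms. Since $0\le d\le k$, we get $m\le2k+3$ and $\sum_i|\delta_i|\le4k$.

The label is constant on each run, and $P$ is constant on the segment. The numbers $e$ on $R_i$ and $R_{i+2}$ differ by $|\delta_{i+1}|$. So each segment contributes $O(\ell)$ to the length. So does each of the $O(\ell^2)$ other nodes. ∎

### A.3 Proof of Theorem 5.2

There are $2^{O(\ell^3)}$ short patterns. The transitions and moves between them can be listed in time $2^{O(\ell^3)}$. It remains to prove soundness and completeness, and to recover a solution.

**Soundness.** A *realization* of a pattern at $t$ is a rooted tree decomposition $\gamma$ of the graph on $X_t\cup B_t$ formed by the edges handled so far. It has an empty root bag, some marked edges, and a subtree containing the root, called the *core*. We require the following.

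- (a) The vertices of $X_t$ have distinct tops. These nodes are *inner*, and all others are *outer*. Each inner node $r$ carries a *promise* $y(r)\ge0$ with $|\gamma(r)|+y(r)\le k+1$. Outside the core, promises are 0.
- (b) The tops of the vertices of $B_t$ are in the core.
- (c) The lower bag of a marked edge contains the upper bag. A marked edge either lies in the core or joins two inner nodes outside it.
- (d) Label a core node by $(\gamma(r)\cap B_t,\text{inner},y(r))$ or $(\gamma(r)\cap B_t,\text{outer},|\gamma(r)\cap X_t|)$, according to its type. The pattern arises from the core by contracting connected sets of equally labeled inner nodes, called *pieces*.

With $s=|\gamma(r)|+y(r)$, an inner node $r$ costs $\varphi(s-1)$, plus $\psi(s)$ if it has no marked child edge. We show that every derived pattern has a realization whose cost is the amount paid.

- *Contract.* For inner nodes, unite the two pieces. For outer nodes, the child is not the top of a vertex of $X_t$, so its part in $X_t$ is contained in the parent's. Equal labels then force equal bags, and we contract the edge.
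- *Prune.* Remove the node or piece from the core. The conditions of the move preserve (a)–(c).
- *Inverse moves.* Duplicate an outer node, or attach a leaf with bag $P$.
- *Introduce.* Add $b$ to all core nodes represented by the chosen pattern nodes, and reduce their promises. The sums $|\gamma(r)|+y(r)$ are unchanged.
- *Edge.* Some bag contains both ends.
- *Forget.* The top of $b$ is a single outer node. It becomes inner with the chosen promise, and its cost is the payment.
- *Join.* At a pattern node that is outer on both sides, unite the two bags. At any other node, keep the piece of the inner side and its attachment points. Add the other side's bag to every node of the piece, and reduce the promises accordingly. Attach the other side's non-core subtrees anywhere on the piece.

In a join, each side sees its outer nodes replaced by trees of identical bags. Its vertices therefore still occupy subtrees, and the tops of its forgotten vertices are unchanged. By (b), the vertices of $B_t$ also occupy subtrees. Containments along marked edges hold on both sides, so they hold for the unions. The cost of each inner node is unchanged.

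At the end, the core is just the root. We have a tree decomposition of $G$ with all promises 0. The bag of a non-root outer node is contained in its parent's, so the width is at most $k$.

Let $H$ be obtained by making all bags cliques. Then $d_v$ is the size of the top bag of $v$ minus one. Every maximal clique of $H$ is the bag of an inner node. That node has no marked child edge, because by (c) the child would be inner and have a strictly larger bag. So $\kappa(H)$ is at most the amount paid.

**Completeness.** Take $F$ from Lemma 5.1. Let $\Pi_u$ be the trunk of $B_u$, labeled by $\lambda_u$, with all equally labeled edges contracted. At the leaves and the root of the guide this is the one-node pattern. We derive $\Pi_t$ from the patterns of the children of $t$.

Let $B'$ be the largest bag among $t$ and its children. Label the trunk of $B'$ by $\lambda_u$ for each of these two or three nodes $u$. Contract the edges on which all these labelings are constant, and call the result $R$. By Lemma 5.1, $R$ has $O(\ell^3)$ nodes and is short under each labeling.

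For each such $u$, we reach $\Pi_u$ from $(R,\lambda_u)$ by contracting and pruning. Indeed, for a node $v$ outside the trunk of $B_u$, the set $D(v)$ lies on one side. So $v$ has $e=0$, and its set $P$ is contained in its parent's. If its parent edge is marked, the two labels are equal. These moves never increase the length.

If $u$ is a child of $t$, the moves involve only outer nodes, and can therefore be reversed. There are two things to check.

- Pruning is needed only when $t$ introduces a vertex $b$. The pruned nodes then lie in subtrees that contain $b$ and avoid $B_u$, so they are in $Y_u$.
- Suppose that a vertex $v$ and its child $c$ lie in $X_u$ and have equal labels under $\lambda_u$. Then $\beta(c)\setminus X_u\subseteq\beta(v)\setminus X_u$, and the two sets have equal size, so they are equal. All other labelings then agree on $c$ and $v$, and their edge is already contracted in $R$.

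Finally, the transition at $t$ takes $R$ with the children's labelings to $(R,\lambda_t)$. At a forget node, $b$ is the only vertex that changes type, so it is a node of $R$ by itself. Its marked child edge, if any, is present in $R$. The payment is therefore exactly its contribution to $\kappa(H_F)$.

**Recovery.** Follow an optimal derivation, keeping a linked list of vertices for each piece. On contraction, put the child's list before the parent's. On pruning, append the list to an output list. At a join, concatenate the two output lists. In the final list, descendants in the realization precede their ancestors. Eliminating $G$ in this order gives a subgraph of $H$, which is optimal by Lemma 3.2. ∎

### A.4 Proof of Lemma 6.2

Convert $\mathcal T$ into a guide with $O(k^2n)$ nodes, so that the vertex ordering is the preorder of the forget nodes. Handle each edge just before the first of its ends is forgotten. Each node $t$ of $\mathcal T$ has a copy $\hat t$ with bag $W_t$. Below $\hat t$, exactly the vertices of $V_t\setminus W_t$ and their edges have been processed.

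A guide for $J_t$ is obtained by appending $O(k^2)$ nodes above $\hat t$. These handle the edges of $J_t[W_t]$ and forget $W_t$ in reverse order.

Fix $r=|\Omega|\le k+1$. A nondeterministic checker guesses $\Omega$ along this guide and gives its vertices the names $1,\dots,r$. Its state records:

- for each bag vertex, its name, or its guessed trace as a set of names;
- the names of the forgotten vertices, so that each name is used exactly once;
- the partition of the unnamed bag vertices by connectivity in the processed part of $J_t-\Omega$, and the names adjacent to each class so far;
- the pairs of names known to be adjacent or to lie in a common trace;
- the unions of the traces just before and just after the interval of the ordering forgotten so far.

There are $2^{O(k^2)}$ states. The checker requires adjacent unnamed vertices to have equal traces. When a class disappears, it verifies the trace and that the component is not full. At each forget node, it verifies the anchor condition and the constraints $I,O$. At a join, the two intervals are consecutive, and their recorded unions must match. At the root, the first union must be empty and all pairs must be covered. By Theorem 2.1(4), the checker accepts exactly the anchors of size $r$ in (2).

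For any named $\Omega$, modify the guide as follows. Replace its vertices by their names, introduce all names at the leaves, and keep them in all bags. At the top, handle all pairs of names as edges and forget the names. This is a guide of $J_t+\Omega$ of width at most $2k+1$, and its transitions are determined locally by the checker.

We run the algorithm of Section 5 on pairs consisting of a checker state and a short pattern. By Theorem 5.2, this computes (2) and an optimal triangulation in time $2^{O(k^3)}n$.

When $I,O\subseteq W_t$, the table at $\hat t$ depends neither on the constraints nor on the appended nodes. So one bottom-up pass gives the tables for all $t$. Each of the $2^{O(k)}n$ requested costs then takes time $2^{O(k^3)}$. ∎

### A.5 Proof of Lemma 6.4

We use the product structure of clique trees [16]. For a set $S$, partition the maximal cliques containing $S$ into classes, connecting two cliques if their intersection strictly contains $S$. In any clique tree, the cliques containing $S$ form a subtree. Its edges with adhesion exactly $S$ form a spanning tree on the classes.

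Conversely, for each $S$ with at least two classes, choose edges between cliques that form a spanning tree on the classes. The total number of edges is that of a clique tree. By downward induction on $|S|$, the cliques containing any set $S$ induce a connected subgraph. So the result is a clique tree.

The relevant sets $S$ and their classes can be read from one clique tree in polynomial time. For width at most $k$ this takes time $2^{O(k)}n$, since a bag has at most $2^{k+1}$ subsets. A choice consists of a Prüfer sequence for each $S$, and of a clique at each end of each resulting edge. These choices can be advanced as a counter and decoded in time $O(n)$. ∎

### A.6 Proof of Lemma 7.1(1)

We use Courcelle's theorem in the following form [13, 1]. An MSO formula, with quantification over vertex and edge sets, can be compiled into a tree automaton with $f(k)$ states. The automaton reads a guide annotated with the free variables. The formula may refer to the preorder of the guide. With an added counter, we find a satisfying set of any prescribed size in time $f(k)n^{O(1)}$.

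We have $|\Omega|-1\le\mathrm{tw}(G+\Omega)\le|\Omega|+k$. For each $j\in\{0,\dots,k\}$, we will express in MSO that $\mathrm{tw}(G+\Omega)\le w$, where $w=|\Omega|-1+j$. The formula will depend only on $j$ and $k$.

A *position* is a nonempty connected vertex set $D$. For $\theta\le w$, a *$\theta$-decomposition of $D$* is a rooted tree decomposition of $G[N[D]]$ such that

- the root bag contains $N(D)$, and
- every bag with more than $w+1$ vertices is a non-root leaf with adhesion of size at most $\theta$.

We call such leaves *open*. If $\partial D\le\theta$, then $D$ has a $\theta$-decomposition.

An open leaf with adhesion of size at most $w-k$ can be replaced by a width-$k$ decomposition of its bag, with the adhesion added everywhere. Hence $\mathrm{tw}(G+\Omega)\le w$ if and only if every component of $G-\Omega$ has a $(w-k)$-decomposition.

For positions, write $E\preceq D$ if $E\subseteq D$ and there are $\partial E$ disjoint paths from $N(E)$ to $N(D)$ in $N[D]\setminus E$. This relation is reflexive and transitive. If $E\preceq D$ and $D$ has a $\theta$-decomposition, then so does $E$. To see this, contract the paths onto $N(E)$ and delete the other vertices outside $N[E]$. Neither bags nor adhesions grow.

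**Lemma A.1.** *A position $D$ has no $\theta$-decomposition if and only if some $E\preceq D$ with $\partial E>\theta$ satisfies one of the following:*

- *$\partial E>w$; or*
- *for every $v\in E$, some component of $E-v$ has no $\partial E$-decomposition.*

*Proof.* Suppose that $D$ has a $\theta$-decomposition, and let $E\preceq D$ with $\partial E>\theta$. Then $E$ has a $\theta$-decomposition too. Consider the highest bag meeting $E$, say in a vertex $v$. This bag contains $N(E)$. Unless it is the root, so does its adhesion. Hence it is not open, and $\partial E\le w$. Restricting its subtree gives a $\theta$-decomposition, and so a $\partial E$-decomposition, of every component of $E-v$. Both alternatives fail.

Conversely, suppose that $D$ has no $\theta$-decomposition. Take an inclusion-minimal $E\preceq D$ that has none. Then $\partial E>\theta$. Assume that both alternatives fail, the second at a vertex $v$. Attach the decompositions of the components of $E-v$ below a root bag $N(E)\cup\{v\}$. This gives a $\partial E$-decomposition of $E$ in which the *interior* of every open leaf, meaning its bag minus its adhesion, is a proper subset of $E$.

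Among such decompositions, choose one with the fewest open leaves whose adhesion exceeds $\theta$. At least one such leaf exists. Its interior $L$ is nonempty, and $\partial L\le\partial E$. Choose $M$ with $L\subseteq M\subseteq E$ minimizing $\partial M$. Since $\partial L\le\partial E$, we can take $M\ne E$.

By Menger's theorem, there are $\partial M$ disjoint paths from $N(L)$ to $N(E)$ in $N[E]\setminus L$. Each meets $N(M)$ exactly once, lies in $M$ before that vertex, and lies outside $M$ after it. So every component $M'$ of $M$ satisfies $M'\preceq E$. By the minimality of $E$, each $M'$ has a $\theta$-decomposition.

Contract the initial parts of the paths onto $N(M)$, delete the rest of $M$, and remove the leaf. The bag of its parent now contains $N(M)$. Attach the decompositions of the components of $M$ there. The old adhesions have not grown, and the old interiors now avoid $M$. The new open leaves have adhesion of size at most $\theta$ and interior inside $M$. So the number of open leaves with adhesion exceeding $\theta$ has decreased, a contradiction. ∎

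For $0\le a\le k$ and $b\ge-1$, we define a formula $\chi_{a,b}(D)$. Assuming $\partial D=w-b$, it says that $D$ has no $(w-a)$-decomposition. For $b\ge a$ the formula is false. Otherwise it says that, for some $b'$ with $b\le b'<a$, there is a position $E\preceq D$ such that:

- the paths witnessing $E\preceq D$ miss exactly $b'-b$ vertices of $N(D)$, so that $\partial E=w-b'$; and
- either $b'=-1$, or for every $v\in E$ some component $D'$ of $E-v$ has $N(D')=N(E)\cup\{v\}$ and satisfies $\chi_{b',b'-1}(D')$.

Any other component of $E-v$ has at most $\partial E$ neighbors, and so has a $\partial E$-decomposition. Thus the formula is correct by Lemma A.1. Disjoint paths are expressible in MSO, and the recursion ends because $b'<a$.

A component $D$ of $G-\Omega$ with $|\Omega\setminus N(D)|=i$ has $\partial D=w-(j+i-1)$. So the required formula says that, for each $i\le k$, no such component satisfies $\chi_{k,j+i-1}$.

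Trying all sizes of $\Omega$ and all $j$, and using the bound $|\Omega|+k$ otherwise, we find an optimal $\Omega$ and its width $w$. We then build a decomposition from the top down. For a current component $D$, the formulas let us find $v\in D$ such that $G[N[D]]+(N(D)\cup\{v\})$ has treewidth at most $w$. We recurse on the components of $D-v$. Finally, we delete fill edges of $G+\Omega$ one at a time while chordality is preserved. By Theorem 2.1(2), the result is minimal. ∎

### A.7 Proofs of Theorem 4.5 and Lemma 7.1(2)

Put $q=k+1$. The following lemma uses the path argument of [2, 19].

**Lemma A.2.** *Let $S$ be a set of $s\ge2$ vertices. There are a partition $S=S_1\cup S_2$ with $|S_i|\le2s/3$, a set $Z$ with $|Z|\le q$, and a partition $V(G)\setminus Z=A_1\cup A_2$, such that:*

- *no edge joins $A_1$ to $A_2$, and $A_i\cap S\subseteq S_i$;*
- *for every $D\subseteq V(G)\setminus S$, every component $D'$ of $D\setminus Z$ satisfies $\partial D'\le\partial D$.*

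*Proof.* A graph of treewidth less than $q$ has a separation of order at most $q$ with at most $2s/3$ vertices of $S$ strictly on each side [14]. Assign the vertices of $S$ in the separator, one at a time, to the smaller side. This gives $S_1$ and $S_2$.

Let $Z$ be a minimum set meeting all $S_1$–$S_2$ paths. Let $A_1$ consist of the vertices reachable from $S_1\setminus Z$ in $G-Z$, and let $A_2$ be the rest. By Menger's theorem, there are $|Z|$ disjoint $S_1$–$S_2$ paths, each with one vertex in $Z$.

Suppose that $D'\subseteq A_1$; the other case is symmetric. Then $N(D')\subseteq(N(D)\cap A_1)\cup(Z\cap N[D])$. For each $z\in Z\cap N[D]$, the part of its path from $z$ to $S_2$ contains a vertex of $N(D)\setminus A_1$. These vertices are distinct, so $\partial D'\le\partial D$. ∎

*Proof of Theorem 4.5.* Let a triangulation $H$ have a clique $S$ of size $s\ge10q$. Take a PEO of $H$ ending with $S$, apply Lemma A.2, and move $Z$ to the end. Eliminate $G$ in the new order.

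For $v\notin S\cup Z$, the new set $D(v)$ is a component of the old one minus $Z$. So $v$ has at most as many later neighbors as it had in $H$.

The later neighbors of a vertex of $S_i\setminus Z$ lie in $S_i\cup Z$. Hence the vertices of $S\cup Z$ account for at most $\binom{|S_1|}2+\binom{|S_2|}2+qs+q^2/2$ edges. In $H$ they accounted for at least $\binom s2$. The saving is at least
$$|S_1||S_2|-qs-q^2/2\ \ge\ \left(\tfrac29-\tfrac1{10}-\tfrac1{200}\right)s^2\ >\ s^2/9.$$
So $s<3\sqrt\Delta$. The algorithmic claims follow from Theorem 4.3, after computing $k$ by [4]. ∎

*Proof of Lemma 7.1(2).* Fix $\Omega$, and take an elimination tree of $G+\Omega$ that eliminates $\Omega$ last and minimizes the number of edges. That number is $\binom{|\Omega|}2+\sum_{v\notin\Omega}d(v)$.

**Depth.** Let $v_1,\dots,v_m$ be a downward path outside $\Omega$, where $m=11q$ and $s=d(v_1)\ge200q$. We claim that $d(v_m)\le0.9s$.

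Suppose not. Then $d(v_i)>0.9s-m$ for all $i$. Apply Lemma A.2 in $G$ to $S=N(D(v_1))$, and reorder $D(v_1)$ by moving its vertices in $Z$ to its end. For the vertices not moved, $d$ does not increase.

If $v_i\notin Z$, its new neighborhood lies in $S_j\cup Z\cup\{v_1,\dots,v_{i-1}\}$ for some $j$. So $d(v_i)$ drops by more than
$$(0.9s-m)-(2s/3+q+m)>s/9.$$
There are at least $10q$ such vertices, saving more than $10qs/9$ edges. The moved vertices now contribute at most $q(s+q)<10qs/9$ in total. This contradicts optimality and proves the claim.

Call a connected set $D$ *light* if $\partial D<200q$. By the claim, every downward path reaches a vertex with a light set $D(v)$, or ends, within $h=O(q\log n)$ steps below $\Omega$.

There are $n^{O(q)}$ light sets. For each of them we precompute $\mathrm{opt}(D)$, the least value of $\sum_{v\in D}d(v)$ over the elimination orderings of $D$. This is a minimum fill-in problem on $G[N[D]]+N(D)$, a graph of treewidth $O(q)$, so Theorem 4.5 applies.

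**Optimization.** Consider a set $\Omega$ satisfying $\alpha$, vertex sets $V(G)\setminus\Omega=U_0\supseteq\dots\supseteq U_h$, and edge sets $M_0,\dots,M_{h-1}$, such that:

1. $U_{i+1}$ is obtained from $U_i$ by deleting at most one vertex from each component of $G[U_i]$;
2. for each component $D$ that loses a vertex at step $i$, and each $u\in N(D)$, the set $M_i$ contains an edge from $u$ to $D$;
3. all components of $G[U_h]$ are light.

Give this choice the value
$$\binom{|\Omega|}2+\sum_i|M_i|+\sum_{D\text{ a component of }G[U_h]}\mathrm{opt}(D).$$
Every choice yields a triangulation of $G+\Omega$ with at most this many edges: eliminate $U_h$ optimally, then the deleted vertices in reverse order, and then $\Omega$. By the depth bound, an optimal triangulation corresponds to a choice whose value equals its number of edges. It thus suffices to minimize the value.

Conditions 1 and 2 form one fixed MSO formula in $(U_i,U_{i+1},M_i)$. The product of $h$ copies of its automaton with the automaton of $\alpha$ has $f(k)^{O(h)}=n^{f'(k)}$ states.

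For condition 3, each bag vertex $v\in U_h$ also carries a light set $D\ni v$. At each edge $uv$, we require that $u$ carries the same set if $u\in D$, and that $u\notin U_h$ otherwise. This forces $D$ to be the component of $v$, and multiplies the number of states by $n^{O(q^2)}$.

We pay $\mathrm{opt}(D)$ when the least vertex of $D$ is forgotten, pay for the sets $M_i$ at the edge nodes, and count $|\Omega|$. Dynamic programming over the guide now finds a choice of least value in time $n^{f''(k)}$. The resulting triangulation of $G+\Omega$ has the fewest possible edges, so it is minimal. ∎
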